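\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ba{{\bf a}}
\def\ve{\varepsilon}

\begin{document}

\begin{center}
{\large\bf A short construction of the spaces of initial conditions\\ for two 4-dimensional discrete Painlev\'e equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Carstea and Takenawa showed that two 4-dimensional mappings, of types $A_2^{(1)}+A_2^{(1)}$ and $A_5^{(1)}$, become pseudo-automorphisms after sixteen blow-ups of $(\P^1)^4$ along surfaces. A short proof of this theorem is given, which treats both mappings at once and needs no machine computation. After four of the blow-ups the variety is a product of two planes, each blown up at three collinear points, and the other twelve centers are described by one cyclically symmetric formula. The theorem then reduces to the study of a single reflection, which is a family of translations away from one divisor. The actions on the N\'eron--Severi lattices, the quadratic degree growth and the affine Weyl group symmetries follow from the same argument.
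\end{abstract}

\section{Introduction}

In the theory of Okamoto \cite{Okamoto} and Sakai \cite{Sakai}, a Painlev\'e equation is studied through a family of rational surfaces, its space of initial conditions, between whose members the discrete time evolution is an isomorphism. In higher dimensions one asks only for a pseudo-isomorphism, that is, an isomorphism in codimension one \cite{DO}. This is enough to linearise the dynamics on divisor classes, but it is laborious to verify, because the centers of the blow-ups have positive dimension and may meet each other.

Two basic examples are due to Carstea and Takenawa \cite{CT}. They are the mappings $\varphi:(q_1,p_1,q_2,p_2)\mapsto(\bar q_1,\bar p_1,\bar q_2,\bar p_2)$ given by
\begin{align}\label{Map1}
A_2^{(1)}+A_2^{(1)}:&\quad\left\{\begin{array}{ll}
\bar q_1=b-q_2-p_2+a/q_2,&\quad \bar p_1=q_2,\\
\bar q_2=b-q_1-p_1+a/q_1,&\quad \bar p_2=q_1,
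\end{array}\right.\\
\label{Map2}
A_5^{(1)}:&\quad\left\{\begin{array}{ll}
\bar q_1=b_1-q_1-p_2+a/q_2,&\quad \bar p_1=q_2,\\
\bar q_2=b_2-q_2-p_1+a/q_1,&\quad \bar p_2=q_1.
\end{array}\right.
\end{align}
The main theorem of \cite{CT} (Theorem 4.1 there) lifts each of them to a pseudo-automorphism by sixteen blow-ups of $(\P^1)^4$. The centers are found from the singularity patterns, and the theorem is checked divisor by divisor in local charts; one of these checks is printed and the others are omitted for their length. We know of no other proof. Spaces of initial conditions in this sense have since been obtained for the Fuji--Suzuki--Tsuda and Garnier systems \cite{T21,T24}, for an extension of a $q$-Painlev\'e I equation \cite{STC}, and for reductions of the discrete KdV equation \cite{DSW}.

In this paper we give a short and complete proof of that theorem. The simplification comes from the choice of an intermediate variety. Let $S$ be the plane blown up at three points of the line at infinity. Four of the sixteen blow-ups turn $(\P^1)^4$ into $S\times S$. On this variety the cyclic permutation of the Noumi--Yamada variables is regular, each of these variables is a morphism to $\P^1$, and the translations of $\C^4$ act. The first property leaves only one reflection to be studied. The other two show, without any chart, that this reflection is an automorphism outside one divisor. What remains is a calculation in two variables.\\

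Let us indicate what is taken from earlier work. The symmetric variables and the reflections are those of Noumi and Yamada \cite{NY}. The centers are those of \cite{CT}, where the mappings are also written as words in the Weyl group; there this is a consequence of the theorem, while here it is the starting point. Lifting generators one at a time is also the approach of \cite{T21,T24}. Charts adapted to the reflections are familiar from the differential equations \cite{SY,Tahara}. In particular, Tahara \cite{Tahara}, working with non-compact phase spaces of types $A_2^{(1)}$ and $A_4^{(1)}$, attaches two charts to a pole, one for each neighbouring reflection, and we use the same device in Step 2 of the proof of Proposition~\ref{reflection}. Step 3 is the classical elementary transformation of a $\P^1$-bundle, which Gross, Hacking and Keel \cite{GHK} use in a similar way for cluster mutations. The degree count is in the manner of Halburd \cite{Halburd}; see \cite{T26} for a general formulation of his method. Our contribution is the symmetric description of the projective varieties over $S\times S$ and the proof that it allows.\\

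The plan is as follows. Section 2 contains the geometric preliminaries, and Section 3 the factorisation of the mappings. In Section 4 we construct the varieties, prove the theorem, and deduce the linearisation and the degree growth. Section 5 treats the symmetries, and Section 6 concludes.\\

\noindent{\it Notation}: The integer $n$ is $3$ or $6$, and the indices $i,j,k$ belong to $\Z/n\Z$. A divisor, its proper transforms and its class are denoted by the same letter. The symbols $C_1,\dots,C_{16}$ refer to the centers in \cite[\S4]{CT} and are used only for comparison.

\section{Pseudo-isomorphisms and a rational surface}

\noindent{\it Pseudo-isomorphisms}\\
A birational mapping $\psi:\cX\dashrightarrow\cY$ of smooth projective varieties is a {\it pseudo-isomorphism} if it restricts to an isomorphism between open sets whose complements have codimension at least two. We say that $\psi$ {\it sends} a prime divisor $D$ to a prime divisor $D'$ if it is a local isomorphism from the generic point of $D$ to that of $D'$. Considering the largest open set on which $\psi$ is an open embedding, we see that $\psi$ is a pseudo-isomorphism if and only if both $\psi$ and $\psi^{-1}$ send every prime divisor to a prime divisor.

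Compositions and direct products of pseudo-isomorphisms are again pseudo-isomorphisms, and $\psi\mapsto\psi_*$ is a functorial action on Picard groups. For our varieties the Picard group is the N\'eron--Severi lattice $H^2(\cX,\Z)$, and the action on $H_2(\cX,\Z)$ is determined by duality.\\

\noindent{\it The plane blown up at three collinear points}\\
Consider the affine plane $x_0+x_1+x_2=c$ in $\C^3$, where $c$ is any constant. Let $S$ be the blow-up of its projective closure at the three points at infinity of the lines $x_j=0$. Denote by $G_j$ the three disjoint exceptional curves, by $F_j$ the proper transform of $x_j=0$, and by $L$ that of the line at infinity. We use three standard facts.
\begin{itemize}
\item[(S1)] Each $x_j$ is a morphism $S\to\P^1$, with zero fiber $F_j$ and polar fiber $L+\sum_{k\ne j}G_k$. For $k\neq j$, the pair $(1/x_k,x_j)$ is a coordinate system at every point of $G_j\setminus L$, in which $G_j$ is $1/x_k=0$. The curve $F_j$ has a single point at infinity, and it lies on $G_j\setminus L$.
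\item[(S2)] The group of translations of the plane acts on $S$ and preserves $L$ and each $G_j$.
\item[(S3)] The morphism $(x_1,x_2):S\to\P^1\times\P^1$ is the blow-up at $(\infty,\infty)$, with exceptional curve $L$, followed by the blow-up at the point $x_1/x_2=-1$ of $L$.
\end{itemize}
Indeed, $x_j$ is the pencil of lines through the $j$-th point, at which $(1/x_k,x_j/x_k)$ are coordinates of the projective plane; this gives (S1). Translations fix the line at infinity pointwise, which gives (S2). Finally, (S3) is the usual identification of $\P^2$ blown up at two points with $\P^1\times\P^1$ blown up at one.

\section{Factorisation of the mappings}

Fix parameters $\ba=(a_j;c_j)_{j\in\Z/n\Z}$ with $c_{j+2}=c_j$, and put
$$V=\{(f_j)\in\C^n~|~f_j+f_{j+2}+f_{j+4}=c_j\ \mbox{ for all }j\}.$$
This is a plane if $n=3$ and a product of two planes if $n=6$. In both cases $f_{j-1},f_{j+1},f_{j+3}$ are the three coordinates of one plane. Define transformations of the variables and the parameters by
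\begin{align}
s_i:&\quad \bar f_{i\pm1}=f_{i\pm1}\mp\frac{a_i}{f_i},\qquad \bar a_i=-a_i,\qquad \bar a_{i\pm1}=a_{i\pm1}+a_i,\label{si}\\
\rho:&\quad \bar f_j=f_{j+1},\qquad \bar a_j=a_{j+1},\qquad \bar c_j=c_{j+1}\qquad(\mbox{all }j),\nonumber
\end{align}
where unlisted quantities are unchanged. We compose them as mappings of points. Each $s_i$ is an involution. Let
\begin{align}\label{Phi}
\Phi=\rho^2\circ s_1\quad(n=3),\qquad\qquad \Phi=\rho^2\circ s_1\circ s_4\quad(n=6),
\end{align}
and specialise the parameters to
\begin{align}\label{auto}
a_j=0,\ a,\ -a\qquad\mbox{for}\quad j\equiv0,\ 1,\ 2\pmod 3.
\end{align}
The reflections in \eqref{Phi} change the pattern $(0,a,-a)$ into $(a,-a,0)$, and $\rho^2$ restores it. Thus $\Phi$ fixes $\ba$, and on $V$ it is
\begin{align}\label{Phif}
\bar f_i=f_{i+2}+\frac{a}{f_{i+3}},\qquad \bar f_{i+1}=f_{i+3}\qquad(i\equiv1\bmod 3).
\end{align}

\noindent{\it Case $A_2^{(1)}+A_2^{(1)}$}:\\
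Take $n=3$ and $(f_0,f_1,f_2)=(b-q-p,\ q,\ p)$. Then \eqref{Phif} reads $(\bar q,\bar p)=(b-q-p+a/q,\ q)$. Hence \eqref{Map1} is $\Phi\times\Phi$ followed by the exchange of the two factors.\\

\noindent{\it Case $A_5^{(1)}$}:\\
Take $n=6$ and
$$(f_0,\dots,f_5)=(b_1-q_1-p_2,\ q_2,\ p_2,\ b_2-q_2-p_1,\ q_1,\ p_1).$$
Then \eqref{Phif} is exactly \eqref{Map2}.

\section{Space of initial conditions and its N\'eron--Severi lattice}

Let $\ba$ be arbitrary again. Compactify $V$ to $W=S$ if $n=3$ and to $W=S\times S$ if $n=6$. We write $F_j$, $G_j$ and $L_j=L_{j+2}$ for the divisors of $W$ which come from the factor carrying $f_j$. Put
$$Z_j=F_j\cap G_{j+3}.$$
This is a point if $n=3$ and a product of two smooth curves if $n=6$. By (S1), for either sign,
\begin{align}\label{chart}
(1/f_{j\pm1},\ f_j,\ z_j)
\end{align}
is a coordinate system at the generic point of $Z_j$, and $Z_j$ is the zero set of its first two entries. Here $z_j=(f_{j+2},f_{j+3})$ if $n=6$, and $z_j$ is absent if $n=3$.

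Blow up $Z_j$, and call the exceptional divisor $M_j$. The function
$$f_jf_{j+1}+f_jf_{j-1}=f_j\,(c_{j+1}-f_{j+3})$$
vanishes on $M_j$. So the two equations
\begin{align}\label{second}
f_jf_{j+1}=a_j,\qquad\qquad f_jf_{j-1}=-a_j
\end{align}
define the same locus over the generic point of $Z_j$. Let $Z_j'\subset M_j$ be its closure. Blow up $Z'_j$, and call the exceptional divisor $N_j$. Doing this for every $j$, we obtain a variety $\cX_\ba$.

The centers are smooth, and the order in which the indices $j$ are taken does not matter. This is clear for $n=3$, so let $n=6$. Near any point of $Z_j$, write $1/f_{j+1}=gh$, where $g$ is a local equation of $G_{j+3}$ and $h$ is regular. Then $Z_j'$ is given by $g=0$, $f_j/g=a_jh$, so it is a section of the $\P^1$-bundle $M_j\to Z_j$. By (S1) the $Z_j$ are disjoint, except that $Z_j$ and $Z_{j+3}$ share one point. At that point $(1/f_{j+1},f_j,1/f_{j+4},f_{j+3})$ are coordinates. The blow-ups with index $j$ involve only the first two of them and those with index $j+3$ only the last two, so they commute.

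Thus $\cX_\ba$ is smooth and projective. Since its definition is invariant under $j\mapsto j+1$,
\begin{align}\label{rho}
\rho:\cX_\ba\to\cX_{\rho(\ba)}\ \mbox{ is an isomorphism.}
\end{align}

\begin{theorem}[Carstea--Takenawa]\label{SIC}
For all values of the constants, each of the mappings \eqref{Map1} and \eqref{Map2} lifts to a pseudo-automorphism of a smooth rational projective variety $\cX$, obtained from $(\P^1)^4$ by sixteen successive blow-ups along smooth surfaces.
\end{theorem}

With $\ba$ as in \eqref{auto}, the variety $\cX$ is the following.\\

\noindent{\it Case $A_2^{(1)}+A_2^{(1)}$}:\\
Here $\cX=\cX_\ba\times\cX_\ba$ with $n=3$. By (S3), each factor is $\P^1\times\P^1$ blown up at $2+6$ points, so the sixteen centers have the form $(\mbox{point})\times(\mbox{surface})$. On the first factor $C_1,C_2$ produce $S$, and the pairs $(Z_j,Z_j')$ for $j=0,1,2$ are $(C_3,C_4)$, $(C_7,C_8)$, $(C_5,C_6)$. For the second factor add $8$ to the numbers. The parameters $(a_0^{(1)},a_1^{(1)},a_2^{(1)})$ of \cite{CT} are our $(-a_0,-a_2,-a_1)$. To compare $C_3$ and $C_4$, note that the coordinates of \cite{CT} satisfy $v_2+b=(b^2-bf_0-qf_0)/p$ and $v_3=q(v_2+b)$. These functions restrict to $f_0$ on $G_0$ and to $f_0f_1-b^2$ on $M_0$, respectively.\\

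\noindent{\it Case $A_5^{(1)}$}:\\
Here $\cX=\cX_\ba$ with $n=6$. By (S3), four blow-ups along surfaces lead from $(\P^1)^4$ to $W$, namely $C_1,C_2$ in the variables $(q_2,p_1)$ and $C_9,C_{10}$ in the variables $(q_1,p_2)$. The other twelve centers are
$$
\begin{array}{c|l|l|l}
j& Z_j& Z_j'& \mbox{in \cite{CT}}\\ \hline
0& q_1+p_2=b_1\mbox{ on }G_3& (b_1-q_1-p_2)q_2=a_0& C_3,\ C_4\\
1& q_2=p_2^{-1}=0& q_2p_2=a_1& C_{15},\ C_{16}\\
2& p_2=q_2^{-1}=0& q_2p_2=-a_2& C_5,\ C_6\\
3& q_2+p_1=b_2\mbox{ on }G_0& (b_2-q_2-p_1)q_1=a_3& C_{11},\ C_{12}\\
4& q_1=p_1^{-1}=0& q_1p_1=a_4& C_7,\ C_8\\
5& p_1=q_1^{-1}=0& q_1p_1=-a_5& C_{13},\ C_{14}
\end{array}
$$

The theorem rests on the following statement about one reflection.

\begin{proposition}\label{reflection}
For every $\ba$ and every $i$, the mapping $s_i:\cX_\ba\dashrightarrow\cX_{s_i(\ba)}$ is a pseudo-isomorphism. If $a_i\ne0$, it exchanges $F_i$ and $N_i$, and it sends each of the divisors $L_j$, $G_j$, $M_j$ (all $j$) and $N_j$ ($j\ne i$) to the divisor of the same name.
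\end{proposition}

\begin{proof}
If $a_i=0$, then $s_i$ is the identity, so let $a_i\neq0$. As $s_i$ is an involution, it suffices to show that it sends every prime divisor to a prime divisor. The prime divisors of $\cX_\ba$ are those of $W$ together with the $M_j$ and $N_j$.

\medskip
\noindent{\it Step 1: the divisors of $W$ other than $F_i$.}
By \eqref{si}, $s_i$ translates each point by $a_i/f_i$ times a constant vector, and this translation does not change $f_i$. The function $1/f_i$ is regular on $W\setminus F_i$ by (S1), and translations act on $W$ by (S2). Hence $s_i$ is a morphism of $W\setminus F_i$ to itself which preserves each $L_j$ and $G_j$. It is an automorphism, whose inverse is obtained by changing the sign of $a_i$.

\medskip
\noindent{\it Step 2: $M_j$ and $N_j$ for $j\ne i$.}
On $Z_j$ the function $f_i$ is infinite or non-constant, so the generic point of $Z_j$ lies in $W\setminus F_i$. Choose $k\in\{j-1,j+1\}$ different from $i\pm1$, taking $k=i$ when $j=i\pm1$. This is possible because distinct indices have distinct pairs of neighbours. Then
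$$\bar f_k=f_k,\qquad \bar f_j=f_j+\frac{\ve}{f_k},\qquad
\ve=\left\{\begin{array}{cl}\mp a_i&(j=i\pm1),\\ 0&(\mbox{otherwise}).\end{array}\right.$$
Since $s_i$ preserves $G_{j+3}$, on which $1/f_k$ vanishes, it preserves $Z_j$. It therefore lifts to the first blow-up, where it adds $\ve$ to the coordinate $f_jf_k$ of $M_j$. Now use whichever equation of \eqref{second} contains $f_k$. For $j=i-1$ the value $a_j$ of $f_jf_{j+1}$ becomes $a_j+a_i=\bar a_j$. For $j=i+1$ the value $-a_j$ of $f_jf_{j-1}$ becomes $-a_j-a_i=-\bar a_j$. For the other $j$ nothing changes. So $s_i$ takes $Z_j'$ to the center $Z_j'$ of the new parameters, and it lifts to the second blow-up. All these lifts are isomorphisms over the generic point of $Z_j$, so $s_i$ sends $M_j$ to $M_j$ and $N_j$ to $N_j$.

\medskip
\noindent{\it Step 3: $F_i$, $M_i$ and $N_i$.}
Put $(x,y,z)=(f_i,f_{i+1},z_i)$; these are affine coordinates of $V$. By \eqref{chart} and \eqref{second}, we have blown up $x=1/y=0$ and then $x=xy-a_i=0$. Since $a_i\ne0$, the divisors $F_i$, $M_i$, $N_i$ are given generically by $x=0$ in the respective charts
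$$(x,\ y,\ z),\qquad (x,\ xy,\ z),\qquad (x,\ y-a_i/x,\ z).$$
The reflection fixes $x$ and $z$, and
$$\bar y=y-a_i/x,\qquad x\bar y=xy-a_i,\qquad \bar y-\bar a_i/x=y.$$
It therefore exchanges the first and third charts and acts on the second by a translation. Thus it sends $N_i$ to $F_i$, $M_i$ to $M_i$, and $F_i$ to $N_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SIC}]
By Proposition~\ref{reflection} and \eqref{rho}, the composition \eqref{Phi} is a pseudo-isomorphism $\cX_\ba\dashrightarrow\cX_{\Phi(\ba)}$. For the parameters \eqref{auto} we have $\Phi(\ba)=\ba$. By Section 3, mapping \eqref{Map2} is $\Phi$, and mapping \eqref{Map1} is $\Phi\times\Phi$ followed by the exchange of two equal factors.
\end{proof}

\begin{remark}
In Case $A_2^{(1)}+A_2^{(1)}$ our variety is the one in \cite{CT}. In Case $A_5^{(1)}$ the centers are the same, but \cite{CT} blows up $C_3,\dots,C_8$ before $C_9,C_{10}$. The theorem holds for that order too, as we now check.

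After $C_1,C_2$ the variety is $(\P^1\times\P^1)\times S$. Let $o$ be the point $q_1=p_2=\infty$. Of the centers $C_3,\dots,C_8$, only $C_3$ and $C_4$ meet $C_9$, and only above the curve $K=\{o\}\times G_3$. So the two orders agree away from $K$. At a point of $K$ take the coordinates
$$u=\frac1{q_1},\qquad w=\frac{f_0-a_0/f_1}{q_1p_2},\qquad g,\qquad t.$$
Here $g$ is a local equation of $G_3$, and $t=f_3-a_3u$ if the point lies on $F_3$; otherwise $t$ is any coordinate along $G_3$, and $C_{11},C_{12}$ are absent. Then $C_3$ and $C_9$ are $w=g=0$ and $w=u=0$. The centers $C_4$ and $C_{10}$ are cut out on the preceding exceptional divisor by the proper transform of $w=0$, and $C_{11},C_{12}$ likewise by that of $t=0$. No other center passes above $K$. In these coordinates all the blow-ups are toric, so their centers are smooth surfaces, and none of them lies entirely above $K$. Hence both orders give smooth varieties, and the identity of $V$ is a pseudo-isomorphism between them.
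\end{remark}

We turn to the linearisation. The complement of the affine space $V$ in $\cX_\ba$ is the union of the prime divisors $L_j,G_j,M_j,N_j$. These therefore form a basis of $H^2(\cX_\ba,\Z)$, which has rank $10$ for $n=3$ and $20$ for $n=6$. We use this basis to identify the lattices for different $\ba$. By (S1) and \eqref{chart}, the polar divisor of $f_i$ is
$$H_i=L_i+G_{i+2}+G_{i+4}+M_{i-1}+N_{i-1}+M_{i+1}+N_{i+1}.$$
If $a_i\neq0$, the charts of Step 3 show that its zero divisor is $F_i+M_i+N_i$, so
\begin{align}\label{Fi}
F_i=H_i-M_i-N_i\qquad\mbox{in }H^2(\cX_\ba,\Z).
\end{align}
Put $\alpha_i=H_i-M_i-2N_i$, and let $\langle D,\check\alpha_i\rangle$ be the coefficient of $N_i$ in a class $D$.

\begin{theorem}\label{action}
If $a_i\neq0$, then $s_{i*}D=D+\langle D,\check\alpha_i\rangle\,\alpha_i$. For the parameters \eqref{auto} with $a\ne0$, the push-forward $\Phi_*$ lowers the index of each basis element by two, except that
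$$N_i\mapsto H_{i-2}-M_{i-2}-N_{i-2}\qquad(i\equiv1\bmod3).$$
\end{theorem}

\begin{proof}
By Proposition~\ref{reflection} and \eqref{Fi}, $s_{i*}$ fixes every basis element except $N_i$, which goes to $F_i=N_i+\alpha_i$. The map $\rho_*$ lowers all indices by one, and $\langle\alpha_4,\check\alpha_1\rangle=\langle\alpha_1,\check\alpha_4\rangle=0$ when $n=6$. Now apply \eqref{Phi}.
\end{proof}

In \cite{CT} the basis consists of total transforms; those attached to $Z_j$ and $Z_j'$ are $M_j+N_j$ and $N_j$. For instance, our $N_4\mapsto H_2-M_2-N_2$ is written there as $E_8\mapsto H_{p_2}-E_5$.

\begin{corollary}
Let $a\neq0$. The degree of each component of $\Phi^m$ in each of the variables $q,p$ (if $n=3$) or $q_1,p_1,q_2,p_2$ (if $n=6$) is $m^2/n+O(m)$. In particular, the degrees of the iterates of \eqref{Map1} and \eqref{Map2} grow quadratically.
\end{corollary}

\begin{proof}
Put $P_j=L_j+G_{j+2}+G_{j+4}+M_{j-1}+M_{j+1}-M_j$ and $\delta=\sum_jP_j$. For $i\equiv1\bmod3$, the mapping $\Phi$ sends
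$$F_i\to N_{i-2}\to N_{i-4}\to N_i,$$
and \eqref{Fi} says that $F_i-N_{i+1}-N_{i-1}+N_i=P_i$. Pulling back by $\Phi^m$ and writing $Y_i(m)=(\Phi^m)^*F_i$, we obtain
$$Y_i(m)-Y_{i+3}(m-1)-Y_{i+3}(m-2)+Y_i(m-3)=P_{i+2m}.$$
The sum of the $Y_i$ thus satisfies a recurrence with characteristic polynomial $(\lambda-1)^2(\lambda+1)$, whose right-hand side has period $3$ and mean $\delta/3$. Its left-hand side takes the sequence $m^2$ to $4$, so this sum is $m^2\delta/12+O(m)$. If $n=6$, the recurrence for $Y_1-Y_4$ has characteristic polynomial $(\lambda+1)(\lambda^2+1)$ and a right-hand side of period $3$, so $Y_1-Y_4$ is bounded. In both cases $Y_i(m)=m^2\delta/(4n)+O(m)$.

Each sequence $(\Phi^m)^*N_j$ is a shift of some $Y_i$, and the other basis elements are permuted. Hence $(\Phi^m)^*H_j=m^2\delta/(2n)+O(m)$. The required degree is the intersection number of this class with a generic line in the direction of the chosen variable. Such a line leaves $V$ at one point, where it crosses some $G_k$ transversally, and the coefficient of $G_k$ in $\delta$ is $2$.
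\end{proof}

\section{Symmetries and deautonomisation}

The formula for $H_i$ shows that $\langle\alpha_i,\check\alpha_j\rangle$ is $-2$ for $j=i$, is $1$ for $j=i\pm1$, and is $0$ otherwise. This is minus the Cartan matrix of type $A_{n-1}^{(1)}$, and $\sum_i\alpha_i=\delta$. The root basis is thus read off directly from the zeros and poles of the $f_i$.

By \cite{NY}, the transformations \eqref{si} satisfy the Coxeter relations of this type: $s_is_j$ has order $3$ for $j=i\pm1$, and order $2$ for the other $j\neq i$. The automorphism group of the Dynkin diagram is dihedral. It is realised by $\rho$ and
$$\sigma:\quad\bar f_j=f_{-j},\qquad\bar a_j=-a_{-j},\qquad\bar c_j=c_{-j},$$
which permute the $s_i$ by conjugation. We write $\widetilde W$ for the extension of an affine Weyl group by all automorphisms of its diagram.

\begin{theorem}
The group $\widetilde W(A_5^{(1)})$ acts on the family $\{\cX_\ba\}$ with $n=6$, and the group $\widetilde W(A_2^{(1)}+A_2^{(1)})$ acts on the family $\{\cX_\ba\times\cX_{\ba'}\}$ with $n=3$. Every element acts linearly on the eight parameters and, for every value of the parameters, as a pseudo-isomorphism between the corresponding varieties.
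\end{theorem}

\begin{proof}
For $s_i$ and $\rho$ this is Proposition~\ref{reflection} and \eqref{rho}. The transformation $\sigma$ acts regularly on $W$, takes $Z_j$ to $Z_{-j}$, and exchanges the two equations \eqref{second}. So it is an isomorphism $\cX_\ba\to\cX_{\sigma(\ba)}$. For the direct product, let these generators act on each factor and add the exchange of the factors.
\end{proof}

This recovers the symmetry theorems of \cite[\S5]{CT}, which are stated there for generic parameters. In particular, \eqref{Phi} with arbitrary $\ba$ is the non-autonomous version of the mapping. It is given by \eqref{Phif} with $a$ replaced by $a_{i+3}$, and its iteration is a sequence of pseudo-isomorphisms.

\section{Concluding remarks}

The two mappings differ, in the present description, only in how the six variables are arranged: in two cycles of length three, or in one cycle of length six. In either case the twelve centers over $S\times S$ are $F_j\cap G_{j+3}$ and $f_jf_{j+1}=a_j$. This accounts for the resemblance between the two varieties observed in \cite{CT}. We have not revisited the results of that paper on conserved quantities and Hamiltonian flows.

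The proof uses little beyond the form of the reflections, which are translations with coefficient $a_i/f_i$. It would be interesting to see how far compactifications on which the translations act can simplify the construction for other higher-order Painlev\'e systems.

\end{document}
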